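\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\BB{\mathbb{B}}
\def\r{\rho}
\def\l{\lambda}
\def\o{\omega}
\def\Im{\operatorname{Im}}

\begin{document}
\title{A range description for the spherical Radon transform with sources on both sides of the detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the transform that integrates a function over the spheres centered on a closed hypersurface $S\subset\RR^n$. Its known range descriptions require the function to be supported inside $S$, and it has been doubted that any description exists otherwise. We give one for functions with arbitrary compact support, in every dimension. For every smooth $S$, the classical moment and orthogonality conditions turn out to characterize the transforms of analytic functionals, and they never suffice for smooth functions. For a class of algebraic hypersurfaces that contains all ellipsoids and is dense among all closed hypersurfaces, one more condition completes the description: a growth bound for the Bessel moments of the data on the complexification of $S$. The result remains true when the centers fill only an arbitrarily small open piece of $S$. For other smooth $S$, a complete but less direct description follows. On the circle the new condition is an explicit inequality for Fourier coefficients, and this case is explained first.
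\end{abstract}

\section{Introduction}

Integrals of a function over spheres with centers on a fixed surface are the data of thermoacoustic and photoacoustic tomography. They also occur in radar, sonar, and approximation theory (see the survey \cite{KK}).

\begin{definition}
Let $n\geq2$ and $\Gamma\subset\RR^n$. The spherical Radon transform with centers on $\Gamma$ of a continuous function $f$ is
$$
R_\Gamma f(p,\r)=\int_{|y-p|=\r}f(y)\,d\sigma(y),\qquad p\in\Gamma,\ \r\geq0,
$$
where $d\sigma$ is the surface measure.
\end{definition}

The function $f$ is called the source, and the points of $\Gamma$ the detectors. Below, $\Gamma$ is a closed hypersurface $S$ or an open piece of it. A description of the range lists the relations that all error-free data satisfy, and so underlies the correction and completion of measurements.

Range conditions of moment type appear in \cite{LP,AQ,Patch}. Ambartsoumian and Kuchment \cite{AK} showed that they are incomplete and found the full description for the circle, by adding conditions at the zeros of Bessel functions. Spheres were then treated by Finch and Rakesh \cite{FR} in odd dimensions and by Agranovsky, Kuchment, and Quinto \cite{AKQ} in all dimensions. The latter paper interprets the added conditions as orthogonality to Dirichlet eigenfunctions, and proves that they are necessary for every closed $S$. Later work removed the moment conditions \cite{AFK,AN}, recast the description as a symmetry in the radius \cite{AAKS1,AAKS2}, and halved the interval of radii \cite{KK2}.

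In all these descriptions the source lies inside $S$. This restriction is not needed for uniqueness, since $R_S$ is injective on all compactly supported functions \cite{ABK}. The difficulty is that an exterior source can have singularities that leave no trace in the singularities of the data. Inversion is then unstable, and the range is not closed in the usual spaces. In the last section of \cite{AK}, the authors predict that their conditions cease to be sufficient for such sources, and leave open whether any description could replace them. They also ask about curves other than the circle. In \cite[Section 2.1]{AKQ}, an explicit description for exterior sources is considered unlikely. To our knowledge none has been found, even for the circle.

The purpose of this paper is to provide such a description. The singularities that cannot be seen from $S$ can be seen from the complex points of $S$, and the missing condition is a bound on the data at those points. The main analytic step is an estimate for solutions of the Helmholtz equation in terms of their values on a complex hypersurface, with only a polynomial loss in the frequency (Lemma \ref{L:key}).

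The next section treats the circle, where the new condition can be read off from known formulas. The general results are stated in Section \ref{S:main} and proved in Section \ref{S:proof}.

\section{The case of the circle}

Let $S$ be the unit circle and $f\in C_0^\infty(\RR^2)$. Expand $f=\sum f_m(r)e^{im\phi}$ and $g=R_Sf=\sum g_m(\r)e^{im\psi}$, where $p=(\cos\psi,\sin\psi)$. Norton's formula \cite{Norton}, which holds wherever the support of $f$ lies, reads
\begin{equation}\label{E:Norton}
G_m(\l):=\int_0^\infty J_0(\l\r)g_m(\r)\,d\r=2\pi J_m(\l)\int_0^\infty J_m(\l r)f_m(r)\,r\,dr .
\end{equation}
The conditions of \cite{AK} record the zeros of the right-hand side. But $G_m$ also inherits the smallness of $J_m$. By Kapteyn's inequality \cite[\S8.7]{Watson}, $|J_m(\l)|\leq\beta(|m|,\l)$ for $\l>0$, where
\begin{equation}\label{E:beta}
\beta(l,\l)=\inf_{t\geq0}e^{\l\sinh t-lt}=
\begin{cases}1,& l\leq\l,\\
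\exp\big(\sqrt{l^2-\l^2}-l\operatorname{arccosh}(l/\l)\big),& l>\l.
\end{cases}
\end{equation}
The last integral in (\ref{E:Norton}) decays rapidly in $\l$, uniformly in $m$. This gives the necessity of the fourth condition below.

\begin{theorem}\label{T:circle}
A function $g$ on $S\times[0,\infty)$ equals $R_Sf$ for some $f\in C_0^\infty(\RR^2)$ if and only if the following hold:
\begin{enumerate}
\item $g$ is continuous and has compact support.
\item $\int_0^\infty\r^{2k}g_m(\r)\,d\r=0$ for integers $0\leq k<|m|$.
\item $G_m$ vanishes at the positive zeros of $J_m$.
\item There is $A$ such that for every $N$
$$
|G_m(\l)|\leq C_N\l^{-N}(1+|m|)^A\beta(|m|,\l),\qquad m\in\mathbb{Z},\ \l\geq1 .
$$
\end{enumerate}
\end{theorem}

This is a special case of Corollary \ref{C:sphere} below. To free it from Fourier series, let the angle $\psi$ be complex. The point $p$ then runs over the complex circle $z_1^2+z_2^2=1$, and $|\Im p|=\sinh|\Im\psi|$. By the first expression in (\ref{E:beta}), condition 4 says that $\sum G_m(\l)e^{im\psi}$ continues to this complex curve and is bounded there by $\l^{-N}e^{\l|\Im p|}$, up to a power of $|p|$. In this form the condition makes sense for any algebraic curve.

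There is a simple geometric reason to look at complex centers. A singularity of $f$ is detected at the points where its normal line meets $S$. A line may miss the real circle, but it always meets the complex one.

\section{General detector surfaces. Statement of the main result}\label{S:main}

Let $\Omega\subset\RR^n$ be a bounded open set with smooth boundary $S$, and let $\Gamma\subset S$ be open and nonempty. Functions are complex valued. We denote by $d\o$ the normalized measure on the unit sphere, and put
$$
j(t)=\int e^{it\o_1}d\o=\sum_{k\geq0}c_kt^{2k}.
$$
Since $(2k)!\,|c_k|=\int\o_1^{2k}d\o$, there is $c>0$ with
\begin{equation}\label{E:ck}
c\,4^{-k}\leq(2k)!\,|c_k|\leq1 .
\end{equation}
Let $g$ be continuous on $\Gamma\times[0,\infty)$ and vanish for $\r\geq T$. Its moments and Bessel moments are
$$
M_k(p)=\int_0^\infty\r^{2k}g(p,\r)\,d\r,\qquad
G(p,\l)=\int_0^\infty j(\l\r)g(p,\r)\,d\r=\sum_kc_k\l^{2k}M_k(p).
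$$

If $g=R_\Gamma f$, then $M_k(p)=\int|y-p|^{2k}f(y)\,dy$. Hence $g$ satisfies the \emph{moment conditions}: for finite sums with $p_i\in\Gamma$,
\begin{equation}\label{E:moment}
\sum_ia_i|y-p_i|^{2k_i}\equiv0\quad\Longrightarrow\quad\sum_ia_iM_{k_i}(p_i)=0 .
\end{equation}
Equivalently, there is a linear functional $\Lambda$ on the polynomials in $y$ such that $M_k=Q_k$ on $\Gamma$, where
\begin{equation}\label{E:Q}
Q_k(z)=\Lambda\Big(\big[(y_1-z_1)^2+\dots+(y_n-z_n)^2\big]^k\Big).
\end{equation}

Let $\psi_i$ be a real orthonormal basis of Dirichlet eigenfunctions in $\Omega$, with $-\Delta\psi_i=\l_i^2\psi_i$, and let $\nu$ be the exterior normal. The \emph{orthogonality conditions} of \cite{AKQ} are
\begin{equation}\label{E:orth}
\int_SG(p,\l_i)\,\partial_\nu\psi_i(p)\,dS(p)=0,\qquad i=1,2,\dots
\end{equation}

\begin{definition}
The hypersurface $S$ is admissible if $\Omega=\{x\in\RR^n:P(x)<0\}$ for a real polynomial $P$ such that $P$ is irreducible over $\CC$, its homogeneous part of top degree is positive on $\RR^n\setminus\{0\}$, and $\nabla P\neq0$ on $V=\{z\in\CC^n:P(z)=0\}$.
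\end{definition}

Every ellipsoid is admissible. Every smooth $S$, convex or not, is a $C^\infty$ limit of admissible hypersurfaces (see Section \ref{S:remarks}). On an admissible hypersurface, the moment conditions continue the data from $\Gamma$ to all of $V$.

\begin{lemma}\label{L:cont}
Let $S$ be admissible and let $g$ satisfy (\ref{E:moment}). The restrictions of the $Q_k$ to $V$ depend only on $g$, and on each compact subset of $V$ one has $|Q_k|\leq C^{k+1}$. Consequently,
$$
G(z,\l)=\sum_kc_k\l^{2k}Q_k(z)
$$
is a holomorphic function on $V\times\CC$ that extends the Bessel moments of $g$.
\end{lemma}

\textbf{Proof.} The set $V$ is a connected complex manifold, and $S$ is a totally real submanifold of it of maximal dimension. Hence a compact set $E\subset\Gamma$ with interior points in $S$ is not pluripolar in $V$. By Sadullaev's theorem \cite{Sad}, for each compact $E'\subset V$ there is $C$ such that
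$$
\sup_{E'}|Q|\leq C^{\deg Q}\sup_E|Q|\quad\mbox{for all polynomials }Q.
$$
In particular, a polynomial vanishing on $\Gamma$ vanishes on $V$. It remains to note that $\deg Q_k\leq2k$ and that $|Q_k|\leq CT^{2k}$ on $E$, and to use (\ref{E:ck}). \qed

\medskip
Thus (\ref{E:orth}) makes sense even when $\Gamma\neq S$. We can now state the main result.

\begin{theorem}\label{T:main}
Let $S\subset\RR^n$ be admissible and let $\Gamma$ be any nonempty open subset of $S$. A function $g$ on $\Gamma\times[0,\infty)$ equals $R_\Gamma f$ for some $f\in C_0^\infty(\RR^n)$ if and only if the following hold:
\begin{enumerate}
\item $g$ is continuous and vanishes for $\r\geq T$, for some $T$.
\item $g$ satisfies the moment conditions (\ref{E:moment}).
\item $G$ satisfies the orthogonality conditions (\ref{E:orth}).
\item There is $A\geq0$ such that for every $N$
\begin{equation}\label{E:growth}
|G(z,\l)|\leq C_N\l^{-N}(1+|z|)^Ae^{\l|\Im z|},\qquad z\in V,\ \l\geq1 .
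\end{equation}
\end{enumerate}
The function $f$ is unique.
\end{theorem}

For ellipsoids and spheres the conditions simplify. If $h$ is a function on a sphere, we write $h_l$ for its component in the spherical harmonics of degree $l$, and $\|h_l\|$ for its $L^2$ norm with respect to the normalized measure.

\begin{corollary}\label{C:sphere}
If $S$ is an ellipsoid, condition 2 means that, for each $k$, the function $\int_0^\infty(\r^2-|p|^2)^kg(p,\r)\,d\r$ is the restriction to $\Gamma$ of a polynomial of degree at most $k$.

If $\Gamma=S$ is the unit sphere, conditions 2--4 mean that $(M_k)_l=0$ for $k<l$, that $G_l(\cdot,\l)=0$ at the positive zeros of $J_{l+n/2-1}$, and that for some $A$ and every $N$
$$
\|G_l(\cdot,\l)\|\leq C_N\l^{-N}(1+l)^A\beta(l,\l),\qquad l\geq0,\ \l\geq1 .
$$
\end{corollary}

The second theorem concerns arbitrary smooth hypersurfaces. A linear functional $\Lambda$ on polynomials is called \emph{analytic} if $|\Lambda(y^\alpha)|\leq C^{|\alpha|+1}$. It then extends continuously to entire functions. We also need the solution of $(\Delta+\l^2)u=0$ in $\Omega$ with boundary values $G(\cdot,\l)$. For $\l\neq\pm\l_i$ it is obtained from the data by the eigenfunction expansion (cf. \cite{Kun})
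\begin{equation}\label{E:series}
u_\l=\sum_i\frac{\psi_i}{\l^2-\l_i^2}\int_SG(p,\l)\,\partial_\nu\psi_i(p)\,dS(p).
\end{equation}
Under condition 3 it is an entire function of $\l$.

\begin{theorem}\label{T:general}
Let $S$ be the smooth boundary of any bounded open set $\Omega$, let $\Gamma=S$, and let $g$ satisfy condition 1.
\begin{enumerate}
\item[(a)] Conditions 2 and 3 hold if and only if $G(p,\l)=\Lambda\big(j(\l|p-y|)\big)$ for an analytic functional $\Lambda$. This functional is unique.
\item[(b)] There is a smooth $g$ that satisfies conditions 1--3 and is not in $R_S(C_0^\infty(\RR^n))$.
\item[(c)] Fix a closed ball in $\Omega$, with boundary $\Sigma$ and radius $r$. Then $g\in R_S(C_0^\infty(\RR^n))$ if and only if conditions 2 and 3 hold and, for some $A$ and every $N$,
$$
\|(u_\l|_\Sigma)_l\|\leq C_N\l^{-N}(1+l)^A\beta(l,r\l),\qquad l\geq0,\ \l\geq1 .
$$
\item[(d)] Let $g=R_Sf$ with $f\in C_0^\infty(\RR^n)$, and let $x_0\in\Omega$. Then $f$ is supported in $|y-x_0|\leq R$ if and only if $g(p,\r)=0$ for $\r>R+|p-x_0|$.
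\end{enumerate}
\end{theorem}

Part (b) confirms the prediction of \cite{AK}, and part (a) identifies what the classical conditions do describe.

\section{Proof of the main result}\label{S:proof}

We begin with necessity. Let $\Lambda$ be an analytic functional. Its Fourier transform $F(\zeta)=\Lambda(e^{-iy\cdot\zeta})$ is entire, and $|F(\zeta)|\leq Ce^{C|\zeta|}$. The function
\begin{equation}\label{E:u}
u(z,\l)=\Lambda\Big(\int e^{i\l(z-y)\cdot\o}d\o\Big)=\int e^{i\l z\cdot\o}F(\l\o)\,d\o=\sum_kc_k\l^{2k}Q_k(z)
\end{equation}
is entire and solves $(\Delta+\l^2)u=0$. By Green's formula, its restriction to $S$ satisfies (\ref{E:orth}).

If $g=R_\Gamma f$ with $f\in C_0^\infty(\RR^n)$, we take for $\Lambda$ integration against $f$. Then $F=\hat f$, and $G=u$ on $V\times\CC$. Conditions 1--3 follow. So does condition 4, with $A=0$, because $|u(z,\l)|\leq e^{\l|\Im z|}\sup_\o|\hat f(\l\o)|$ for $\l>0$.

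Sufficiency is proved in two stages. Conditions 1--3 produce an analytic functional, and condition 4 forces this functional to be a smooth function. The first stage works for every smooth $S$. Growth bounds for the $Q_k$ were used as range conditions for interior sources in \cite{AKQ}.

\begin{lemma}\label{L:functional}
Let $\Lambda$ be a linear functional on polynomials, with $Q_k$ as in (\ref{E:Q}). Suppose that $|Q_k|\leq C^{k+1}$ on $S$ and that $G=\sum c_k\l^{2k}Q_k$ satisfies (\ref{E:orth}). Then $\Lambda$ is analytic and is determined by $G|_{S\times\CC}$. Moreover, $u_\l=u(\cdot,\l)$ in $\Omega$.
\end{lemma}

\textbf{Proof of the lemma.} By (\ref{E:ck}), $|G|\leq Ce^{C|\l|}$ on $S\times\CC$. Let $H_\l$ be the harmonic function in $\Omega$ with boundary values $G(\cdot,\l)$. By the maximum principle, it is an even entire function of $\l$ with values in $L^2(\Omega)$. If $\Delta_D$ denotes the Dirichlet Laplacian, then
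$$
u_\l=H_\l+\l^2(-\Delta_D-\l^2)^{-1}H_\l .
$$
Hence
\begin{equation}\label{E:resolvent}
\|u_\l\|_{L^2(\Omega)}\leq C\Big(1+\frac{|\l|^2}{\min_i|\l^2-\l_i^2|}\Big)\sup_S|G(\cdot,\l)| .
\end{equation}
Green's formula gives $\int_SG\,\partial_\nu\psi_i\,dS=-\l_i^2\int_\Omega H_\l\psi_i\,dx$. This proves (\ref{E:series}), and shows that (\ref{E:orth}) cancels the simple poles of the resolvent. So $u_\l$ is entire.

There are $O(m^n)$ numbers $\l_i\leq m$. Thus each interval $[m,m+1]$ contains a point $r_m$ at distance at least $cm^{-n}$ from all of them. We use (\ref{E:resolvent}) on the circles $|\l|=r_m$ and the maximum principle in $\l$, and obtain $\|u_\l\|_{L^2(\Omega)}\leq Ce^{C|\l|}$.

Write $u_\l=\sum\l^{2k}U_k$. Then $\Delta U_k=-U_{k-1}$, with $U_{-1}=0$, and $U_k$ has boundary values $c_kQ_k$. The polynomials $c_kQ_k$ satisfy the same recurrence, because $j(\l|x-y|)$ solves the Helmholtz equation in $x$. By uniqueness in the Dirichlet problem, $U_k=c_kQ_k$ for all $k$. Cauchy's estimates and (\ref{E:ck}) now give $\|Q_k\|_{L^2(\Omega)}\leq C^{k+1}$.

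Consider the polynomials
\begin{equation}\label{E:N}
N_k(x)=\Lambda\big((|y|^2-2x\cdot y)^k\big)=\sum_{i=0}^k\binom ki(-|x|^2)^{k-i}Q_i(x).
\end{equation}
They have degree at most $k$, and $\|N_k\|_{L^2(\Omega)}\leq C^{k+1}$. Expansion in Legendre polynomials on a cube in $\Omega$ shows that their coefficients are also bounded by $C^{k+1}$, with a larger $C$. For $|\alpha|=k$, the coefficient of $x^\alpha$ is $(-2)^k\frac{k!}{\alpha!}\Lambda(y^\alpha)$. Therefore $\Lambda$ is analytic. Each step has recovered these numbers from $G|_{S\times\CC}$ alone, which proves uniqueness. The last assertion follows from (\ref{E:u}). \qed

\medskip
In the next four lemmas $S$ is admissible. Fix $A\geq0$, and for a function $h$ on $V$ put
$$
[h]_\l=\sup_{z\in V}|h(z)|(1+|z|)^{-A}e^{-\l|\Im z|}.
$$
All constants are independent of $\l\geq1$. The first lemma is a case of the extension theorem in the Ehrenpreis--Palamodov fundamental principle \cite{Ehr}. We need the dependence on $\l$, so we include the proof, by H\"ormander's $\bar\partial$ method.

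\begin{lemma}\label{L:extension}
There are $b$ and $C$ such that every holomorphic function $h$ on $V$ with $[h]_\l<\infty$ extends to an entire function $\Phi$ satisfying
\begin{equation}\label{E:Phi}
|\Phi(z)|\leq C\l^b[h]_\l(1+|z|)^be^{\l|\Im z|},\qquad z\in\CC^n .
\end{equation}
\end{lemma}

\textbf{Proof of the lemma.} We may assume $[h]_\l=1$. By the Nullstellensatz, there are a polynomial $q$ and a polynomial vector field $X$ with $qP+X\cdot\nabla P=1$. Then
$$
P(z+tX(z))=P(z)+t-tq(z)P(z)+t^2e(z,t)
$$
for a polynomial $e$. Put $\delta(z)=c(1+|z|^2)^{-m}$. We take $c$ so small and $m$ so large that $\delta|q|\leq1/8$, $2\delta|X|\leq1$, and $|te(z,t)|\leq1/8$ for $|t|\leq2\delta(z)$.

Suppose $|P(z)|<\delta(z)$. For $|t|\leq2\delta(z)$ we have
$$
|P(z+tX(z))-t|\leq|P(z)|+|t|/4 .
$$
By Rouch\'e's theorem, $P(z+tX(z))$ has exactly one zero $t(z)$ in this disk. This zero is holomorphic in $z$, and $|t(z)|\leq2|P(z)|$. Thus $\pi(z)=z+t(z)X(z)$ is a holomorphic retraction of $\{|P|<\delta\}$ onto $V$, with $|\pi(z)-z|\leq|P(z)|/\delta(z)$.

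Let $\chi=\chi_0(\l^2|P|^2/\delta^2)$, where $\chi_0$ is smooth, equals $1$ on $[0,1/4]$, and vanishes on $[1/2,\infty)$. On the support of $\chi$ we have $|\pi(z)-z|\leq1/\l$, and therefore
$$
|h(\pi(z))|\leq C(1+|z|)^Ae^{\l|\Im z|}.
$$
On the support of $\bar\partial\chi$ we have $|P|\geq\delta/(2\l)$ and $|\bar\partial\chi|\leq C\l(1+|z|)^C$. So the form $\alpha=(h\circ\pi)\,\bar\partial\chi/P$ is smooth, $\bar\partial$-closed, and bounded by $C\l^2(1+|z|)^Ce^{\l|\Im z|}$.

Take the plurisubharmonic weight $\vartheta=2\l|\Im z|+m'\log(1+|z|^2)$, with $m'$ large. By \cite[Theorem 4.4.2]{H2}, there is a solution of $\bar\partial v=\alpha$ with
$$
\int|v|^2e^{-\vartheta}(1+|z|^2)^{-2}\leq\int|\alpha|^2e^{-\vartheta}\leq C\l^4 .
$$
Near $V$ the function $v$ is holomorphic. Hence $\Phi=\chi\cdot(h\circ\pi)-Pv$ is entire and equals $h$ on $V$. The mean value inequality on balls of radius $1/\l$ turns the resulting weighted $L^2$ bound for $\Phi$ into (\ref{E:Phi}). \qed

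\medskip
The Fourier transform of $\Phi$ is supported in the ball of radius $\l$, whereas that of $u(\cdot,\l)$ lies on its boundary. To compare the two, we sweep the former to the boundary by solving a Dirichlet problem in the frequency variable.

Let $\BB$ be the open unit ball in $\RR^n_\xi$. For a function $w(\xi)$ put
$$
\check w(x)=\Big(\frac\l{2\pi}\Big)^n\int e^{-i\l x\cdot\xi}w(\xi)\,d\xi,
\qquad\mbox{so that}\qquad w(\xi)=\int e^{i\l x\cdot\xi}\check w(x)\,dx .
$$
Let $\tilde w$ be the same transform of the function that equals $w$ in $\BB$ and zero outside. The operator $L=P(-i\l^{-1}\partial_\xi)$ multiplies $\check w$ by $P$. It is elliptic, but its Dirichlet problem in $\BB$ can have resonances, because $P$ is negative in $\Omega$. We remove them by adding the smoothing operator
$$
Kw(\xi)=2\int_\Omega e^{i\l x\cdot\xi}|P(x)|\,\tilde w(x)\,dx,
$$
which has the effect of replacing $P$ by $|P|$.

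\begin{lemma}\label{L:adjoint}
For every $m$ there are $s$, $\kappa$, and $C$ with the following property. For each $\varphi\in C^\infty(\partial\BB)$ there is $w\in C^\infty(\overline\BB)$ such that
$$
(L+K)w=0\ \mbox{ in }\BB,\qquad w|_{\partial\BB}=\varphi,\qquad\|w\|_{C^m(\overline\BB)}\leq C\l^\kappa\|\varphi\|_{C^s}.
$$
\end{lemma}

\textbf{Proof of the lemma.} The degree $d$ of $P$ is even. Write $\|\cdot\|_m$ for the norm of $H^m(\BB)$, and put $\langle x\rangle=(1+|x|^2)^{1/2}$. Since $P+2|P|1_\Omega=|P|$, Plancherel's theorem gives
\begin{equation}\label{E:form}
\big((L+K)v,v\big)=\Big(\frac{2\pi}\l\Big)^n\int|P|\,|\tilde v|^2dx,\qquad v\in H_0^{d/2}(\BB).
\end{equation}

The function $\tilde v$ cannot concentrate near $S$. Indeed, $|\tilde v|^2\leq C\l^n\int|\tilde v|^2dx$ everywhere, by the Cauchy--Schwarz inequality. For small $\varepsilon$, the set $\{|P|<\varepsilon\langle x\rangle^d\}$ lies in a fixed ball, because the top part of $P$ is positive. Its measure is $O(\varepsilon)$, because $\nabla P\neq0$ on $S$. If $\varepsilon=c\l^{-n}$ with $c$ small, this set therefore carries at most half of $\int\langle x\rangle^d|\tilde v|^2dx$. It follows from (\ref{E:form}) that
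$$
\big((L+K)v,v\big)\geq\frac\varepsilon2\Big(\frac{2\pi}\l\Big)^n\int\langle x\rangle^d|\tilde v|^2dx\geq c'\l^{-n-d}\|v\|_{d/2}^2 .
$$

Let $w_0(\xi)$ be $\varphi(\xi/|\xi|)$ times a fixed radial cutoff that equals $1$ near $\partial\BB$ and $0$ near the origin. By the Lax--Milgram lemma, the equation $(L+K)v=-(L+K)w_0$ has a solution $v\in H_0^{d/2}(\BB)$, and $\|v\|_{d/2}\leq C\l^{n+d}\|w_0\|_d$.

Let $P_d$ be the top part of $P$. The operator $P_d(-i\partial)$ is strongly elliptic and does not depend on $\l$. Its Dirichlet problem has the standard regularity \cite[Chapter 2]{LM}: if $m\geq d/2$ is an integer, $v\in H_0^{d/2}$, and $P_d(-i\partial)v\in H^{m-d}$, then $v\in H^m$ and $\|v\|_m\leq C_m\|P_d(-i\partial)v\|_{m-d}$.

Now $\l^dL-P_d(-i\partial)$ has order less than $d$ and coefficients $O(\l^d)$. Also, $\|Kv\|_m\leq C_m\l^m\|v\|_0$ for $m\geq0$. By induction on $m\geq d/2$, the function $v$ lies in every $H^m$, and
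$$
\|v\|_{m+1}\leq C_m\l^d\big(\|v\|_m+\l^m\|v\|_0+\l^m\|w_0\|_{m+1}\big).
$$
Each norm $\|v\|_m$ is thus bounded by a power of $\l$ times a fixed $C^s$ norm of $\varphi$. By the Sobolev embedding, $w=w_0+v$ is the required function. \qed

\medskip
We come to the central estimate.

\begin{lemma}\label{L:key}
There are $s$, $\kappa$, and $C$, depending only on $P$ and $A$, such that the following holds. Let $a$ and $\varphi$ be smooth functions on the unit sphere, and let $u(z)=\int e^{i\l z\cdot\o}a(\o)\,d\o$. Then
\begin{equation}\label{E:key}
\Big|\int a\varphi\,d\o\Big|\leq C\l^\kappa\|\varphi\|_{C^s}\big([u]_\l+\|u\|_{L^2(\Omega)}\big).
\end{equation}
\end{lemma}

\textbf{Proof of the lemma.} Let $\Phi$ be the extension of $u|_V$ given by Lemma \ref{L:extension}. By the Paley--Wiener--Schwartz theorem, $(\Phi-u)(z)=\langle\mu,e^{i\l z\cdot\xi}\rangle$ for a distribution $\mu$ supported in $\overline\BB$. Since $\Phi-u$ vanishes on $V$, the quotient $W=(\Phi-u)/P$ is entire. Division by a polynomial does not change the convex hull of the support \cite[Theorem 7.3.2]{H1}. Hence $W(z)=\langle\eta,e^{i\l z\cdot\xi}\rangle$ for a distribution $\eta$ that is also supported in $\overline\BB$.

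Take $w$ from Lemma \ref{L:adjoint}, with an integer $m>b+n$. Extend it to a smooth function supported in $|\xi|\leq2$, with a comparable $C^m$ norm. On one hand,
$$
\langle\eta,Lw\rangle=\int WP\check w\,dx=\int\Phi\check w\,dx-\int a\varphi\,d\o .
$$
On the other hand, the smooth function $Lw+Kw$ vanishes on $\overline\BB$ with all its derivatives, so $\eta$ annihilates it \cite[Theorem 2.3.3]{H1}. As $|P|=-P$ in $\Omega$, we get
$$
\langle\eta,Lw\rangle=-\langle\eta,Kw\rangle=-2\int_\Omega W|P|\,\tilde w\,dx=2\int_\Omega(\Phi-u)\,\tilde w\,dx .
$$
Comparing the two expressions, we find
\begin{equation}\label{E:identity}
\int a\varphi\,d\o=\int_{\RR^n}\Phi\check w\,dx-2\int_\Omega(\Phi-u)\,\tilde w\,dx .
\end{equation}
Here $|\check w(x)|\leq C\l^n\|w\|_{C^m}(1+|x|)^{-m}$ and $\|\tilde w\|_{L^2}\leq C\l^{n/2}\|w\|_{C^m}$. Together with (\ref{E:Phi}) and Lemma \ref{L:adjoint}, this gives (\ref{E:key}). \qed

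\begin{lemma}\label{L:smooth}
Let $\Lambda$ be an analytic functional, and suppose that the function $u$ in (\ref{E:u}) satisfies (\ref{E:growth}) on $V$. Then $\Lambda$ is integration against a function $f\in C_0^\infty(\RR^n)$.
\end{lemma}

\textbf{Proof of the lemma.} We first estimate $u$ in $\Omega$. For $x\in\overline\Omega$, the function $u(x,\l)$ is even in $\l$ and bounded by $Ce^{C|\l|}$. For $p\in S$ and any integer $N\geq0$, the function $\l^Nu(p,\l)$ is bounded on the real axis, uniformly in $p$. By the Phragm\'en--Lindel\"of theorem, it is uniformly bounded in the strip $|\Im\l|\leq1$.

On the two edges of this strip, $\l^2$ is at distance at least $3/4$ from $[0,\infty)$. So (\ref{E:resolvent}) shows that $\|\l^Nu(\cdot,\l)\|_{L^2(\Omega)}$ is bounded on the edges, for every $N$. By the Phragm\'en--Lindel\"of theorem again, it is bounded in the strip. Lemma \ref{L:key}, applied to $a(\o)=F(\l\o)$, now yields
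\begin{equation}\label{E:weak}
\Big|\int F(\l\o)\varphi(\o)\,d\o\Big|\leq C_N\l^{-N}\|\varphi\|_{C^s},\qquad\l\geq1,
\end{equation}
for every $N$, with $s$ independent of $N$.

Next we make this bound pointwise. Let $F_m$ be the Taylor polynomial of $F$ of degree $m$. Since $|F(\zeta)|\leq Ce^{C|\zeta|}$, Cauchy's estimates give $|F-F_m|\leq Ce^{-\l}$ on $|\zeta|\leq\l$, if $m$ is the integer part of a large fixed multiple of $\l$. Let $Z_m(\o,\o')$ be the reproducing kernel for the polynomials of degree at most $m$ on the unit sphere. Its $C^s$ norm in $\o'$ is $O(m^{n+s})$, and
$$
F(\l\o)=\int Z_m(\o,\o')F(\l\o')\,d\o'+O(\l^ne^{-\l}).
$$
By (\ref{E:weak}), $F$ decays on $\RR^n$ faster than any power. It is also entire of exponential type. By the Paley--Wiener theorem, $F=\hat f$ with $f\in C_0^\infty(\RR^n)$. \qed

\medskip
We can now complete the proof of Theorem \ref{T:main}. Let $g$ satisfy conditions 1--4, and choose $\Lambda$ as in (\ref{E:Q}). By Lemmas \ref{L:cont} and \ref{L:functional}, $\Lambda$ is analytic and is determined by $g$. By (\ref{E:u}), $u=G$ on $V\times\CC$. Lemma \ref{L:smooth} shows that $\Lambda$ is given by some $f\in C_0^\infty(\RR^n)$. For each $p\in\Gamma$, the compactly supported continuous functions $g(p,\cdot)$ and $R_\Gamma f(p,\cdot)$ on $[0,\infty)$ have the same even moments. By the Weierstrass theorem they coincide. \qed

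\medskip
To prove the remaining statements, we translate (\ref{E:growth}) into the language of spherical harmonics.

\begin{lemma}\label{L:sphere}
Let $V$ be the complexification of a sphere of radius $r$, and let $h(\cdot,\l)$, $\l\geq1$, be holomorphic on $V$. Then $h$ satisfies (\ref{E:growth}) for some $A$ and all $N$ if and only if, for some $A'\geq0$ and all $N$,
$$
\|h_l(\cdot,\l)\|\leq C_N\l^{-N}(1+l)^{A'}\beta(l,r\l),\qquad l\geq0,\ \l\geq1.
$$
\end{lemma}

\textbf{Proof of the lemma.} Put the center at the origin. Then $V$ is the union of the $O(n)$-orbits $V_t$, $t\geq0$, of the points $z_t=r(\cosh t,-i\sinh t,0,\dots,0)$. On $V_t$ we have $|\Im z|=r\sinh t$, and $|z|$ is comparable to $e^t$. Let $d_l=O((1+l)^{n-2})$ be the dimension of the space of homogeneous harmonic polynomials of degree $l$. Every such polynomial $Y$ satisfies
\begin{equation}\label{E:Y}
d_l^{-1/2}e^{lt}\|Y\|\leq\sup_{V_t}|Y|\leq d_l^{1/2}e^{lt}\|Y\| .
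\end{equation}
The upper bound holds because on each real great circle $Y$ is a trigonometric polynomial of degree at most $l$, bounded by $d_l^{1/2}\|Y\|$. For the lower bound, Schur orthogonality shows that the mean of $|Y|^2$ over $V_t$ is $d_l^{-1}\|Y\|^2\sum|Y_i(z_t)|^2$, where the $Y_i$ form an orthonormal basis. Taking $Y_1$ proportional to $(x_1+ix_2)^l$, we see that the sum is at least $e^{2lt}$.

The component $h_l$ is obtained by averaging the rotations of $h$ against $d_l$ times a character of $O(n)$. Hence $\sup_{V_t}|h_l|\leq d_l^2\sup_{V_t}|h|$. By (\ref{E:Y}), the bound (\ref{E:growth}) implies
$$
\|h_l\|\leq C_N\l^{-N}d_l^{5/2}e^{At}e^{r\l\sinh t-lt}.
$$
It remains to choose $t$ with $\cosh t=\max(1,l/(r\l))$, for which $e^t\leq C(1+l)$.

Conversely, given $t$, put $\varepsilon=e^{-t}/\l$. Then $r\l\sinh(t+\varepsilon)\leq r\l\sinh t+C$. We estimate $\beta(l,r\l)$ by using $t+\varepsilon$ in (\ref{E:beta}). By (\ref{E:Y}),
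$$
\sum_l\sup_{V_t}|h_l|\leq C_N\l^{-N}e^{r\l\sinh t}\sum_l(1+l)^{A'+n}e^{-l\varepsilon}
\leq C_N'\l^{-N}(\l e^t)^{A'+n+1}e^{r\l\sinh t}.
$$
The series $\sum h_l$ converges locally uniformly on $V$. Its sum equals $h$ on the real sphere, and hence on $V$. This gives (\ref{E:growth}). \qed

\medskip
\textbf{Proof of Corollary \ref{C:sphere}.} Let $S$ be an ellipsoid. Under condition 2, the integral in the statement equals $N_k(p)$ from (\ref{E:N}), which has degree at most $k$. Conversely, suppose that it agrees on $\Gamma$ with a polynomial $N_k$ of degree at most $k$, for each $k$.

The map $q\mapsto\Delta(Pq)$ sends the polynomials of degree at most $k-1$ to themselves. It is injective by the maximum principle, and hence bijective (this is Fischer's classical argument, see \cite{KS}). The polynomial $kN_k-x\cdot\nabla N_k$ has degree at most $k-1$. So, by adding multiples of $P$ to $N_2,N_3,\dots$ in turn, without exceeding the bounds on their degrees, we can achieve
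$$
\Delta N_{k+1}=4(k+1)(kN_k-x\cdot\nabla N_k),\qquad k\geq0 .
$$
This says that the formal power series $\Theta(z,\tau)=\sum\tau^kN_k(z/\tau)/k!$ satisfies $\Delta_z\Theta=4\partial_\tau\Theta$. Define $\Lambda$ by $\Lambda(e^{-2z\cdot y})=\Theta(z,0)$. The series $\Lambda(e^{\tau|y|^2-2z\cdot y})$ solves the same equation with the same initial value, so it equals $\Theta$. Thus $N_k(x)=\Lambda((|y|^2-2x\cdot y)^k)$, and the binomial formula gives $M_k=Q_k$ on $\Gamma$.

On the unit sphere this condition says that each $M_k$ is a polynomial of degree at most $k$, that is, $(M_k)_l=0$ for $l>k$. The eigenfunctions of the ball are $|x|^{1-n/2}J_{l+n/2-1}(\l|x|)Y(x/|x|)$, with $J_{l+n/2-1}(\l)=0$. Their normal derivatives are nonzero multiples of $Y$, which gives the stated form of condition 3. Lemma \ref{L:sphere} gives the form of condition 4. \qed

\medskip
\textbf{Proof of Theorem \ref{T:general}.} (a) This follows from Lemma \ref{L:functional} and the discussion of (\ref{E:u}).

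(b) Take a line disjoint from $\overline\Omega$, a point $y_0$ on it, and a direction vector $\xi_0$ of it. There is a distribution whose wave front set is the ray $\{(y_0,t\xi_0):t>0\}$ \cite[Theorem 8.1.4]{H1}. Cut it off near $y_0$, apply a high power of $(1-\Delta)^{-1}$, and cut off again. We obtain a continuous compactly supported $f$ with the same wave front set, vanishing near $\overline\Omega$.

No sphere centered on $S$ has $\xi_0$ as its normal at $y_0$. Hence $g=R_Sf$ is smooth \cite[Section 8.2]{H1}. By (a), it satisfies conditions 1--3, and it is the transform of no analytic functional other than $f$. But $f$ is not smooth.

(c) By Lemma \ref{L:functional}, under conditions 2 and 3 the function $u_\l$ is the restriction of the entire function $u(\cdot,\l)$. By Lemma \ref{L:sphere}, the inequality in (c) is equivalent to (\ref{E:growth}) for $u$ on the complexification of $\Sigma$. This bound holds when $\Lambda$ is a function in $C_0^\infty(\RR^n)$. Conversely, it implies that $\Lambda$ is such a function, by Lemma \ref{L:smooth} applied to $\Sigma$. We conclude as in the proof of Theorem \ref{T:main}.

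(d) One implication is obvious. For the other, let $x_0=0$ and $t>0$. The function $j(it\r)=\int\cosh(t\r\o_1)\,d\o$ increases with $\r$, and $j(it(R+\r))\leq e^{tR}j(it\r)$. The assumption on $g$ thus gives
$$
|u(x,it)|\leq Ce^{tR}j(it|x|)
$$
for $x\in S$. Both $u(x,it)$ and $j(it|x|)$ solve $\Delta v=t^2v$. By the maximum principle, the inequality holds in $\Omega$.

Let $Y$ be a spherical harmonic, and put $F_Y(\l)=\int\hat f(\l\o)Y(\o)\,d\o$. For large $t$ the sphere $|x|=1/t$ lies in $\Omega$. By (\ref{E:u}) and the Funk--Hecke formula, $\int u(\o/t,it)Y(\o)\,d\o$ is a fixed nonzero multiple of $F_Y(it)$. Since $F_Y$ is even or odd, it follows that $|F_Y(\l)|\leq Ce^{R|\l|}$ on the imaginary axis. Also, $F_Y$ is of exponential type and decays rapidly on the real axis.

By the Phragm\'en--Lindel\"of and Paley--Wiener theorems, the inverse Fourier transform of $F_Y$ is supported in $[-R,R]$. This holds for all $Y$. By the Fourier slice theorem, $f$ has zero integral over every hyperplane at distance greater than $R$ from the origin. Helgason's support theorem \cite{Hel} shows that $f$ vanishes for $|y|>R$. \qed

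\section{Remarks}\label{S:remarks}

We close with comments on the hypotheses and on what remains open.

\begin{itemize}
\item Admissible hypersurfaces are dense. Let $\Omega$ lie in the ball $|x|<R/2$. Approximate a defining function of $\Omega$ by a polynomial, in a high $C^m$ norm on $|x|\leq2R$, and add $(|x|/R)^{2k}$ with $k$ large. The real zero set of the sum is close to $S$, and its top part is positive. A small generic change of the coefficients makes the projective zero set nonsingular, and hence irreducible.

\item Theorem \ref{T:main} assumes only that $g$ is continuous. Smoothness is a consequence of condition 4. Each step in the proof of Lemma \ref{L:smooth} loses a fixed number of powers of $\l$. Thus, on $V$, the singularities that are invisible from $S$ are detected with a finite loss of derivatives.

\item For the unit sphere and smooth data supported in $0<\r<2$, condition 4 follows from conditions 2 and 3, by the theorems of \cite{AK,AKQ}. This explains why it has not appeared in earlier descriptions.

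\item When $\Gamma\neq S$, conditions 3 and 4 involve the continuation of Lemma \ref{L:cont}. This continuation is unstable, so the theorem does not give a stable way to complete limited data.

\item For a general smooth $S$, we do not know a replacement for condition 4 that avoids solving the interior problem, as Theorem \ref{T:general}(c) does. We also have no result for proper open pieces of a nonalgebraic $S$.

\item Unbounded and singular hypersurfaces are not covered. For them the transform can have a kernel, and the description of such hypersurfaces in higher dimensions is the subject of a conjecture of Agranovsky and Quinto \cite{AQ}. Our argument does not address that conjecture, since it relies on the Dirichlet problem in a bounded region.
\end{itemize}

\end{document}
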